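\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\pname}[1]{\textsc{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\WH}{\textsf{W}[1]-hard}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title{Short Proofs for Structural Parameterizations\\ of Equitable Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is equitable when its classes differ in size by at most one.
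Gomes, Guedes, and dos Santos [Algorithmica, 2023] proved that finding one is
fixed parameter tractable for distance to cluster, to co-cluster, and to
disjoint paths of bounded length, but \WH{} for distance to disjoint paths plus
number of colors. They also gave a cubic kernel for the max leaf number and
excluded polynomial kernels for vertex cover plus number of colors.
We give short, self-contained proofs of these results.
Hardness follows directly from \pname{Clique} through a single gadget, a path
whose colorings delete a window from a string.
Each algorithm needs at most bipartite matching and a small table; neither an
integer programming theorem nor the Hajnal--Szemer\'edi theorem is used.
For the max leaf number, the simpler argument also gives a better result: a
quadratic kernel.
\end{abstract}

\section{Introduction}

In \pname{Equitable Coloring}, introduced by Meyer~\cite{meyer}, the input is an
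$n$-vertex graph $G$ and an integer $k$, and the task is to split $V(G)$ into
$k$ independent sets of size $\floor{n/k}$ or $\ceil{n/k}$.
The problem is \WH{} for treewidth plus number of colors, by a result of Fellows
et al.~\cite{fellows}, and \FPT{} for vertex cover, by one of Fiala et
al.~\cite{fiala}. Gomes, Guedes, and dos Santos~\cite{ggs} mapped much of the
ground between these two parameters. Their paper has several main results rather
than one, and we treat them together.

Some of these results have other proofs.
Tractability for distance to cluster was obtained earlier by Doucha and
Kratochv\'il~\cite{doucha}.
Gima et al.~\cite{gima} cover paths of bounded length through the more general
parameter vertex integrity; like that of~\cite{ggs}, their proof treats few and
many colors separately.
The closest work to our hardness proof is by Das, Opler, and Valla~\cite{das},
who reprove the hardness of list coloring paths with prescribed class sizes,
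under an extra restriction on the lists that we do not need.
They reduce from unary \pname{Multidimensional Subset Sum}, whose hardness takes
a further reduction with Sidon sequences~\cite{ganian}, and they build one path
per vector, controlled by a universal color, two fill colors and an auxiliary
color.

\smallskip
\noindent\textbf{Our results.}
We prove the following. It is the result of~\cite{ggs}, except that the kernel
in (d) is cubic there.

\begin{maintheorem}
\pname{Equitable Coloring}
\begin{itemize}
\item[(a)] is solvable in $2^{O(d\log d)}n^{O(1)}$ time, where $d$ is the
distance to cluster or the distance to co-cluster;
\item[(b)] is \WH{} for distance to disjoint paths plus number of colors;
\item[(c)] is \FPT{} for $\ell$ plus the distance to disjoint paths on at most
$\ell$ vertices;
\item[(d)] has a kernel with $O(\ell^2)$ vertices for max leaf number $\ell$,
and one with $4d$ vertices for distance to clique $d$;
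\item[(e)] has no polynomial kernel for vertex cover plus number of colors,
unless $\collapse$.
\end{itemize}
\end{maintheorem}

The main simplifications are in (b), (c), and (d).
For (b), the earlier reductions give each candidate edge or vector its own
on/off gadget, and must then force every gadget to be entirely on or entirely
off. We let a single path make a whole choice among many candidates. The proof
starts from \pname{Clique}, and the forward and backward gadgets of~\cite{ggs},
with their four families of colors, disappear.
For (c), a cyclic recoloring removes both the case distinction and the
Hajnal--Szemer\'edi theorem, and a halving step replaces the flow networks and
the integer programming theorem.
For (d), one observation on five-vertex paths replaces two inductions with many
cases, and no structure theorem is cited. This answers the question of a
subcubic kernel raised in~\cite{ggs}.

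We claim less for the other parts.
For (a) we keep the strategy of~\cite{ggs} and shorten it: a plain bipartite
matching replaces the two-phase flow.
The kernel for distance to clique is theirs and is included for completeness.
Part (e) follows quickly from the lower bound of Bodlaender, Jansen, and
Kratsch~\cite{bjk} for \pname{Chromatic Number}; we give a direct proof from
standard ingredients so as not to rely on it.

\smallskip
\noindent\textbf{Notation and Terminology.}
We follow~\cite{cygan} for parameterized complexity and write
$[k]=\{1,\dots,k\}$. Colorings are proper, and $\varphi_i$ is the set of
vertices that $\varphi$ colors $i$. In the algorithms we assume $k\le n$, since
otherwise the answer is yes.
A \emph{modulator} to a graph class is a set $U$ with $G-U$ in the class, and
the \emph{distance} to the class is the least size of a modulator.
\emph{Cluster} graphs are disjoint unions of cliques, and \emph{co-cluster}
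graphs are their complements.
The \emph{max leaf number} is the largest number of leaves in a spanning forest
with the same components as $G$.
The Bell number $B_d\le d^d$ counts the partitions of a $d$-set.
In \pname{Number List Coloring}, every vertex $v$ has a list $L(v)\subseteq[q]$,
every color $c$ has a \emph{target} $h(c)$, the targets sum to $|V(G)|$, and we
seek a coloring from the lists with $|\varphi_c|=h(c)$ for all $c$.

\section{Standard reductions and minor observations}

Given lists $L(v)\subseteq[q]$, let $G^L$ be $G$ together with a new clique
$p_1,\dots,p_q$, where $p_c$ is joined to each $v$ with $c\notin L(v)$.
After renaming colors so that $p_c$ has color $c$, the $q$-colorings of $G^L$
are exactly the list colorings of $G$. The next reduction is the one used
in~\cite{fellows,ggs}.

\begin{observation}\label{obs:lists}
Let $(G,L,h)$ be an instance of \pname{Number List Coloring}. Form $G_1$ by
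adding, for each color $c$, exactly $\max h-h(c)$ isolated vertices with list
$\{c\}$. The instance is positive if and only if $G_1^L$ is equitably
$q$-colorable.
\end{observation}

\begin{proof}
The graph $G_1^L$ has $q(1+\max h)$ vertices. The class of $p_c$ has size
$1+\max h$ exactly when it contains $h(c)$ vertices of $G$.
\end{proof}

\begin{observation}\label{obs:pad}
A graph on $z$ vertices is $k$-colorable if and only if it becomes equitably
$k$-colorable when $(k-1)z$ isolated vertices are added.
\end{observation}

\begin{proof}
Use the new vertices to bring every class up to size $z$. The converse holds by
restriction.
\end{proof}

Our algorithms may assume that a minimum modulator $U$ is known, with $|U|=d$.
Indeed, a graph that is not a cluster (co-cluster) graph has three vertices that
witness this. A graph that is not a union of paths on at most $\ell$ vertices
has a connected set of $\ell+1$ vertices, or a smaller component that is not a
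path. Every modulator meets such a witness, so branching finds $U$ in
$3^dn^{O(1)}$ or $(\ell+1)^dn^{O(1)}$ time.

A \emph{template} is a partition of $U$ into $\rho\le k$ nonempty independent
sets $U_1,\dots,U_\rho$, together with integers $h_i\ge0$ such that
$|U_i|+h_i\in\{\floor{n/k},\ceil{n/k}\}$. A coloring \emph{fits} it if
$\varphi_i\cap U=U_i$ and $|\varphi_i\setminus U|=h_i$ for all $i\le\rho$. The
other $k-\rho$ colors are \emph{free}. Up to renaming colors, there are at most
$2^dB_d$ templates, and every equitable coloring fits one of them.

\section{Distance to cluster}

We first arrange that $k$ divides $n$, by a familiar trick~\cite{kk}.
If $n\equiv a\pmod k$ with $0<a<k$, add a disjoint clique on $k-a$ vertices.
The answer is unchanged: the new vertices can complete the $k-a$ small classes,
and deleting them takes at most one vertex from each class. The set $U$ is still
a modulator.

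Let $C_1,\dots,C_r$ be the cliques of $G-U$. Fix a partition of $U$ into
independent sets $U_1,\dots,U_k$, possibly empty, and put $h_i=n/k-|U_i|$.
We discard the partition unless $0\le h_i\le r$ for all $i$, as no equitable
coloring could extend it.
Consider a table with a row for each color and a column for each clique.
A vertex of $C_j$ may be placed in cell $(i,j)$ if it has no neighbor in $U_i$.
For each $i$ we also create $r-h_i$ \emph{blanks}, which may be placed anywhere
in row $i$.

\begin{lemma}\label{lem:table}
The partition extends to an equitable $k$-coloring if and only if the vertices
of $G-U$ and the blanks can be perfectly matched to the cells.
\end{lemma}

\begin{proof}
Given a coloring $\varphi$, place $v\in C_j$ in cell $(\varphi(v),j)$. These
cells are distinct because $C_j$ is a clique. Row $i$ receives $h_i$ vertices,
and its blanks fill the rest.
Conversely, a perfect matching puts exactly $h_i$ vertices in row $i$. They come
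from different cliques and have no neighbor in $U_i$, so together with $U_i$
they form an independent set of size $n/k$.
\end{proof}

Trying every partition of $U$ gives the first half of (a).

\begin{theorem}
Given a modulator to cluster of size $d$, \pname{Equitable Coloring} is decided
by at most $B_d$ bipartite matching computations.
\end{theorem}

\section{Distance to co-cluster}

Let $I_1,\dots,I_r$ be the parts of the complete multipartite graph $G-U$ (one
empty part if $U=V(G)$), and fix a template. For $R\subseteq[\rho]$ and
$0\le z\le k-\rho$, call $(R,z)$ \emph{feasible} for a part $I$ if
\begin{itemize}
\item[(i)] $I$ contains disjoint sets $X_i$, $i\in R$, where $|X_i|=h_i$ and
there is no edge between $X_i$ and $U_i$; and
\item[(ii)] $z\floor{n/k}\le |I|-\sum_{i\in R}h_i\le z\ceil{n/k}$.
\end{itemize}
Condition (i) asks for a matching of $h_i$ copies of each $i\in R$ into $I$, so
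feasibility is decidable in polynomial time.

\begin{lemma}
An equitable coloring fits the template if and only if there are pairs
$(R_j,z_j)$, feasible for $I_j$, such that every $i\in[\rho]$ lies in exactly
one $R_j$ and $\sum_j z_j=k-\rho$.
\end{lemma}

\begin{proof}
A color class meets at most one part, and a free class meets exactly one.
Given a coloring, let $R_j$ consist of the colors of $[\rho]$ that meet $I_j$,
adding those with $h_i=0$ to $R_1$, and let $z_j$ count the free colors in
$I_j$. Conversely, take the classes $U_i\cup X_i$. By (ii), what remains of
$I_j$ splits into $z_j$ sets of size $\floor{n/k}$ or $\ceil{n/k}$, and these
are independent.
\end{proof}

\begin{theorem}
Given a modulator to co-cluster of size $d$, \pname{Equitable Coloring} is
solvable in $6^dB_d\,n^{O(1)}$ time.
\end{theorem}

\begin{proof}
For each template and $j=1,\dots,r$ in turn, list the pairs
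$(R_1\cup\dots\cup R_j,\,z_1+\dots+z_j)$ that arise from feasible pairs with
disjoint sets. Accept if $([\rho],k-\rho)$ is on the last list. There are
$3^\rho$ pairs of disjoint subsets of $[\rho]$, so each list is computed from
the previous one in $3^\rho n^{O(1)}$ time.
\end{proof}

\section{Distance to disjoint paths}

We reduce \pname{Clique}, which is \WH{} for the solution size~\cite{cygan}, to
\pname{Number List Coloring} on disjoint paths. Two ingredients are borrowed.
Testing $u=v$ by asking that $u+(n-v)=n$ goes back at least to~\cite{fellows},
and a color that is forced to cover half of a path is used in~\cite{ggs,das}.
Those proofs must rule out colorings in which this color changes parity along
the path. For us, the place where it changes parity is the choice being made.

\medskip\noindent\textbf{Window Gadget.}
Fix a positive integer $s$. Let $W=W_1\cdots W_{m+s}$ be a string of colors and
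let $\star$ be a color that does not occur in it. A \emph{window} is a substring
$W_{t+1}\cdots W_{t+s}$ with $0\le t\le m$. The gadget $P(W)$ is the path
$a_1b_1a_2b_2\cdots a_mb_m$ with lists
\[
L(a_j)=\{\star,W_{j+s}\},\qquad L(b_j)=\{\star,W_j\}.
\]
A coloring \emph{deletes} a window if it uses $\star$ exactly $m$ times and its
other colors are, with multiplicity, the letters of $W$ outside that window.

\begin{lemma}\label{lem:window}
A list coloring of $P(W)$ uses $\star$ at most $m$ times, and in case of
equality it deletes a window. Every window that lies between two different
letters is deleted by some list coloring.
\end{lemma}

\begin{proof}
Each edge $a_jb_j$ has at most one $\star$. Suppose each has one.
If $b_j$ has color $\star$ and $j<m$, then $a_{j+1}$ does not, so $b_{j+1}$
does. Hence, for some $t$, the color $\star$ is used on $a_1,\dots,a_t$ and on
$b_{t+1},\dots,b_m$. The other vertices $b_1,\dots,b_t,a_{t+1},\dots,a_m$ are
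colored
\[
W_1,\dots,W_t,\;W_{t+s+1},\dots,W_{m+s}.
\]
Conversely, in this assignment every edge except $b_ta_{t+1}$ has exactly one
end colored $\star$. So it is proper whenever $W_t\ne W_{t+s+1}$.
\end{proof}

\noindent\textbf{Construction.}
Let $(H,\kappa)$ be an instance of \pname{Clique} with $V(H)=[n]$,
$E(H)\ne\emptyset$, and $2\le\kappa\le n$. Put $s=\kappa n$. Besides $\star$,
the colors are a letter $c_{ij}$ for each ordered pair of distinct
$i,j\in[\kappa]$, a blank $\square$, and two brackets $\lb$ and $\rb$.
We form $g=\kappa+\binom{\kappa}{2}$ \emph{menus} of words, padding each word
with blanks to length $s$.
\begin{itemize}
\item Menu $i$ has a word for each vertex $v$. It contains $n-v$ copies of
$c_{ij}$ for every $j\ne i$.
\item Menu $ij$, for $i<j$, has a word for each ordered pair $(u,v)$ with
$uv\in E(H)$. It contains $u$ copies of $c_{ij}$ and $v$ copies of $c_{ji}$.
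\end{itemize}
Write each menu $w_1,w_2,\dots$ as one string
$W=\lb w_1\rb\lb w_2\rb\cdots$, and let $G$ be the disjoint union of the $g$
paths $P(W)$. The windows without brackets are exactly the words of the menu.
If we choose $v_i$ from menu $i$, $v_j$ from menu $j$, and $(u,v)$ from menu
$ij$, then
\begin{equation}\label{eq:count}
c_{ij}\text{ is chosen }n-v_i+u\text{ times, and }
c_{ji}\text{ is chosen }n-v_j+v\text{ times.}
\end{equation}
No other menu contains these two letters.

\medskip\noindent\textbf{Numerical Targets.}
We prescribe the number $\delta(c)$ of copies of each letter to be deleted:
\[
\delta(c_{ij})=n,\qquad \delta(\lb)=\delta(\rb)=0,\qquad
\delta(\square)=gs-\kappa(\kappa-1)n.
\]
Let $h(c)$ be the number of occurrences of $c$ in the $g$ strings minus
$\delta(c)$, and let $h(\star)=|V(G)|/2$. Since the values $\delta(c)$ sum to
$gs$, the targets sum to $|V(G)|$.

\begin{lemma}\label{lem:clique}
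$H$ has a clique of size $\kappa$ if and only if $G$ has a list coloring that
meets the targets.
\end{lemma}

\begin{proof}
Given a clique $v_1,\dots,v_\kappa$, choose $v_i$ from menu $i$ and $(v_i,v_j)$
from menu $ij$. Each chosen word lies between $\lb$ and $\rb$, so
Lemma~\ref{lem:window} lets us delete it. By~\eqref{eq:count}, this deletes $n$
copies of each $c_{ij}$. The rest of the $gs$ deleted letters are blanks, so all
targets are met.

Conversely, the target of $\star$ forces equality in Lemma~\ref{lem:window} on
every path, so one window is deleted from each string. No bracket is deleted, so
each window is a word. Let $v_i$ be the vertex chosen from menu $i$. Since
$\delta(c_{ij})=\delta(c_{ji})=n$, it follows from~\eqref{eq:count} that the
pair chosen from menu $ij$ is $(v_i,v_j)$. Thus $v_iv_j\in E(H)$ for all $i<j$.
\end{proof}

The construction takes polynomial time and uses $q=\kappa(\kappa-1)+4$ colors.
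(Should a target be negative, Lemma~\ref{lem:clique} shows that we may output a
fixed negative instance.)

\begin{theorem}
\pname{Number List Coloring} on disjoint paths is \WH{} for the number of colors
plus the number of paths.
\end{theorem}

In Observation~\ref{obs:lists}, deleting the $q$ clique vertices from $G_1^L$
leaves disjoint paths. This proves (b).

\begin{corollary}
\pname{Equitable Coloring} is \WH{} for distance to disjoint paths plus number
of colors.
\end{corollary}

\section{Distance to disjoint paths of bounded length}

Let the components $P_1,\dots,P_r$ of $G-U$ be paths on at most $\ell$ vertices.
Fix a template. We may assume that it satisfies the necessary condition
\begin{equation}\label{eq:rest}
(k-\rho)\floor{n/k}\;\le\; n-|U|-\sum_{i\le\rho} h_i\;\le\;(k-\rho)\ceil{n/k}.
\end{equation}
Let $A_j\subseteq\{0,\dots,\ell\}^\rho$ be the set of vectors
$(|\varphi_1|,\dots,|\varphi_\rho|)$, where $\varphi$ ranges over the
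$k$-colorings of $P_j$ in which no vertex of color $i\le\rho$ has a neighbor in
$U_i$. A path never needs more than two free colors, so $A_j$ is found by trying
at most $(\rho+2)^\ell$ assignments. Write $h=(h_1,\dots,h_\rho)$.

\begin{lemma}
An equitable coloring fits the template if and only if $h\in A_1+\dots+A_r$.
\end{lemma}

\begin{proof}
For necessity, restrict the coloring to each path. For sufficiency, combine the
colorings of the paths into a $k$-coloring of $G$ that fits the template. The
vertices with free colors induce disjoint paths. If $k-\rho\ge2$, list these
vertices path after path, in order along each path, and recolor them cyclically
with the free colors. The result is proper. For every value of $k-\rho$, the
free classes now differ in size by at most one, so by~\eqref{eq:rest} each has
size $\floor{n/k}$ or $\ceil{n/k}$.
\end{proof}

It remains to test membership in a sum of sets of small vectors. We read a
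solution one binary digit at a time, an idea known from automata for linear
equations~\cite{boudet}; see also~\cite{jr}.

\begin{lemma}
Whether $h\in A_1+\dots+A_r$ can be decided in $f(\rho,\ell)\,n^{O(1)}$ time,
for a computable function $f$.
\end{lemma}

\begin{proof}
For each distinct set $A$ among the $A_j$ and each $a\in A$, let $x_{A,a}$ count
how often $a$ is chosen from a copy of $A$. We need nonnegative integers with
\[
\sum_{a\in A}x_{A,a}=|\{j: A_j=A\}|\ \text{ for each }A,
\qquad \sum_{A,a}x_{A,a}\,a=h.
\]
This is a system $Mx=b$ with at most $N$ rows and columns, where $N$ depends
only on $\rho$ and $\ell$. The entries of $M$ lie in $[0,\ell]$ and those of $b$
in $[0,n]$.

Put $S_0=\{b\}$, and let $S_{t+1}$ consist of the nonnegative integer vectors of
the form $(c-M\varepsilon)/2$, with $c\in S_t$ and $\varepsilon$ a $0/1$ vector.
Writing $x=2x'+\varepsilon$ shows by induction that $Mx=b$ is solvable if and
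only if $Mx=c$ is solvable for some $c\in S_t$. Also by induction, every
$c\in S_t$ satisfies $b/2^t-N\ell\le c\le b/2^t$ in each coordinate, so
$|S_t|\le(N\ell+1)^N$. Once $2^t>n$ we have $S_t\subseteq\{0\}$, and the answer
is yes exactly when $S_t$ is nonempty.
\end{proof}

Trying all templates proves (c).

\begin{theorem}
\pname{Equitable Coloring} is \FPT{} for $\ell$ plus the distance to disjoint
paths on at most $\ell$ vertices.
\end{theorem}

\section{A linear kernel for distance to clique}

The statement and the argument of this section are from~\cite{ggs}.

\begin{theorem}
\pname{Equitable Coloring} has a kernel with at most $4d$ vertices, where $d$ is
the distance to clique.
\end{theorem}

\begin{proof}
The endpoints of a maximal matching of the complement $\overline G$ form a
modulator $U$ to a clique, with $|U|\le2d$. If $n-|U|>k$, answer no. If
$n\le2k$, an equitable coloring consists of $n-k$ nonadjacent pairs and some
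singletons, so a maximum matching of $\overline G$~\cite{edmonds} decides the
instance. Otherwise $2k<n\le k+|U|$, which gives $k<|U|$ and $n<4d$.
\end{proof}

\section{A quadratic kernel for max leaf number}

Let $\ell$ be the max leaf number of $G$. A \emph{block} is either a path
$v_1\cdots v_5$ whose vertices all have degree at most two in $G$, or a set of
five isolated vertices $v_1,\dots,v_5$. We show that almost all of $G$ can be
cut into blocks, and that the edges at the blocks do not affect the answer.

\begin{lemma}\label{lem:cover}
In polynomial time one can find disjoint blocks that cover all but at most
$33\ell+4$ vertices.
\end{lemma}

\begin{proof}
A tree with an edge has $2+\sum_v\max\{\deg v-2,0\}$ leaves, and every forest
$F\subseteq G$ extends to a spanning forest with the same components as $G$.
Hence $\sum_{v\in S}(\deg_Fv-2)\le\ell$ for every $S\subseteq V(F)$.

Take a maximal family of disjoint $K_{1,3}$ subgraphs, say $c$ of them. Let $X$
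be their vertex set and $Y=N(X)\setminus X$. The inequality, applied to their
centers, gives $c\le\ell$. Now attach each vertex of $Y$ to $X$ by one edge. The
degrees on $X$ in the resulting forest sum to $6c+|Y|$, so $6c+|Y|-8c\le\ell$.
Thus $|X|\le4\ell$ and $|Y|\le3\ell$.

By maximality, $G-X$ has maximum degree at most two. So the vertices of
$R=V(G)\setminus(X\cup Y)$ have degree at most two in $G$, and at most
$2|Y|\le6\ell$ edges leave $R$. The components of $G[R]$ are paths and cycles.
At most $6\ell$ of them have a neighbor outside $R$. The others are components
of $G$, and at most $\ell/2$ of those contain an edge, since each contributes
two leaves. Cut each of these at most $6\ell+\ell/2$ components into consecutive
blocks, and group the isolated vertices of $G$ in fives, each time leaving at
most four vertices over. At most $7\ell+4(6\ell+\ell/2+1)=33\ell+4$ vertices
stay uncovered.
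\end{proof}

Let $Z$ be the set of uncovered vertices and $z=|Z|$. Let $G'$ be $G[Z]$
together with $n-z$ isolated vertices, regarded as a spanning subgraph of $G$.

\begin{lemma}\label{lem:blocks}
If $k\ge3$ and $n\ge6z+10$, then $G$ is equitably $k$-colorable if and only if
$G'$ is.
\end{lemma}

\begin{proof}
One direction is immediate. For the other, take an equitable coloring of $G'$.
We keep it on $Z$ and rearrange the colors on the $m=(n-z)/5$ blocks. Each color
occurs at most $(n+2)/3\le2m$ times. Sort the multiset of the $5m$ colors used
outside $Z$ and deal it cyclically to the blocks. Each block receives five
colors $c_1\le\dots\le c_5$, none of them more than twice. Therefore
$c_2\ne c_4$, and $c_1,c_3,c_5$ are distinct.

Color the blocks one after another. Put $c_2,c_4$ on $v_1,v_2$, in an order that
suits the at most one colored neighbor of $v_1$. Now each of $v_3$ and $v_5$ has
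at most one colored neighbor, and they are not adjacent. Give $v_3$ a suitable
color among $c_1,c_3,c_5$, give $v_5$ a suitable one of the other two, and give
$v_4$ the last. The coloring is proper, and no class has changed size.
\end{proof}

\begin{theorem}\label{thm:leaf}
\pname{Equitable Coloring} has a kernel with at most $(33\ell+8)^2$ vertices,
where $\ell$ is the max leaf number.
\end{theorem}

\begin{proof}
The case $k=1$ is trivial. For $k=2$, test bipartiteness and choose a side of
each component by the subset sum dynamic program, whose numbers are at most $n$.
Let $k\ge3$ and compute $Z$. If $n\le(z+4)^2$, output the instance. Otherwise
Lemma~\ref{lem:blocks} applies, and we may work with $G'$.

If $k\ge z$, answer yes: give $Z$ distinct colors and fill up the classes with
isolated vertices. If $k<z$, then $\floor{n/k}\ge z$, so every $k$-coloring of
$G[Z]$ can be filled up in this way. Thus the instance is positive exactly when
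$G[Z]$ is $k$-colorable. Observation~\ref{obs:pad} turns this question into an
instance with $kz<z^2$ vertices.
\end{proof}

The algorithm needs neither $\ell$ nor a graph of which $G$ is a subdivision.
Its bound is below the $4\ell(44\ell^2-18\ell-1)$ of~\cite{ggs} for $\ell\ge8$;
for smaller $\ell$ the kernel has constant size and can be solved outright. This
completes (d).

\section{A lower bound for vertex cover + number of colors}

We use the general criterion of Bodlaender, Jansen, and
Kratsch~\cite{bjk}, on which~\cite{ggs} also relies. Suppose that a
polynomial-time algorithm turns any $t$ instances of an \textsf{NP}-hard
problem, each of size at most $s$, into one instance of a parameterized problem
that is positive exactly when some input is, and whose parameter is polynomial
in $s+\log t$. Then the parameterized problem has no polynomial kernel unless
$\collapse$.

The selector variables below are standard in such proofs~\cite{fs}, and the
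passage from formulas to colorings is a list version of Karp's~\cite{karp}.

\begin{theorem}
Unless $\collapse$, \pname{Equitable Coloring} has no polynomial kernel for
vertex cover plus number of colors.
\end{theorem}

\begin{proof}
Let $F_0,\dots,F_{t-1}$ be CNF formulas. By renaming variables and repeating
formulas, assume that all use $x_1,\dots,x_s$ and that $t=2^w$. Take new
variables $y_1,\dots,y_w$, and let $D_p$ be the clause on them that is false
exactly when they spell $p$ in binary. The formula $\Phi$ with a clause
$C\vee D_p$ for each $p$ and each clause $C$ of $F_p$ is satisfiable if and only
if some $F_p$ is. It has $N=s+w$ variables.

Use the $2N$ literals as colors. Let $G$ be the complete bipartite graph between
the variables and the clauses of $\Phi$. A variable $x$ has list $\{x,\neg x\}$,
and a clause has its literals as its list. Read the color of a variable as its
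false literal. Then a clause can be colored exactly when it contains a true
literal, so $G^L$ is $2N$-colorable if and only if $\Phi$ is satisfiable. Apply
Observation~\ref{obs:pad} to $G^L$. The resulting instance has $2N$ colors, and
the $N$ variables together with the $2N$ clique vertices form a vertex cover.
\end{proof}

This proves (e). The bound carries over to \pname{Number List Coloring} by
taking full lists and equal targets. It is consistent with the polynomial
kernels for ordinary coloring in~\cite{jk}, where the number of colors is a
constant.

\section{Final Remarks}

The two results on disjoint paths come down to the same question: is a given
vector in $A_1+\dots+A_r$, where $A_j$ lists the color counts that the $j$-th
path allows? Short paths give small vectors, and halving answers the question.
Long paths can present an arbitrary menu of vectors written in unary, and the
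question then encodes \pname{Clique}.

We do not know whether the kernel of Theorem~\ref{thm:leaf} can be made linear.
After Lemma~\ref{lem:blocks} only $O(\ell)$ vertices have any edges, so the
obstacle lies entirely in the number of isolated vertices. The parameterization
by feedback edge set, left open in~\cite{ggs}, is not addressed here.

\end{document}
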